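# The zero Mach number limit of the compressible primitive equations from one stability estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Titi proved that the compressible primitive equations with ill-prepared $H^2$ data have strong solutions on a time interval independent of the Mach number. They also identified the zero Mach number limit, over both the plane and the torus. We give a short, self-contained proof of their full result. It rests on one $H^1$ estimate for differences. Applied to translates, this estimate gives the uniform $H^2$ bound. Applied to frequency truncations, it shows that they converge uniformly in the Mach number. The singular limit then reduces to averaging a Lipschitz ordinary differential equation. No compact embedding or Strichartz estimate is used.

## 1. Introduction

### 1.1 The equations

Let $\Omega=\Omega_h\times(\mathbb R/2\mathbb Z)$, where $\Omega_h$ is $\mathbb R^2$ or $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. The coordinates are $(x,z)$, and the subscript $h$ marks derivatives in $x$. Fix $\gamma>1$ and $c,c_1,\mu,\lambda>0$, and put
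$$\alpha=\frac1{\gamma-1},\qquad \varsigma=c\sqrt{\gamma-1},\qquad Av=c_1(\mu\Delta_hv+\lambda\nabla_h\operatorname{div}_hv+\partial_z^2v).$$
In the variables of [LT], the compressible primitive equations with Mach number $\varepsilon$ are
$$
\begin{cases}
\partial_t\xi+v\cdot\nabla_h\xi+\dfrac{\gamma-1}{\varepsilon}(\operatorname{div}_hv+\partial_zw)=0,\qquad \partial_z\xi=0,\\[2mm]
\partial_tv+v\cdot\nabla_hv+w\partial_zv+\dfrac{c^2e^{\varepsilon\xi}}{\varepsilon}\nabla_h\xi=e^{-\varepsilon\alpha\xi}Av .
\end{cases}\tag{1}
$$
The incompressible primitive equations are
$$\partial_tv_p+v_p\cdot\nabla_hv_p+w_p\partial_zv_p+\nabla_hP=Av_p,\qquad \operatorname{div}_hv_p+\partial_zw_p=0,\qquad\partial_zP=0.\tag{2}$$
In both systems the horizontal velocity is even in $z$ and the vertical velocity is odd. We write $L^p_TY=L^p(0,T;Y)$ and $C_TY=C([0,T];Y)$. A *strong solution* of (1) is a solution with
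$$
\begin{gathered}
\xi\in L^\infty_TH^2,\qquad \partial_t\xi\in L^\infty_TH^1,\\
v\in L^\infty_TH^2\cap L^2_TH^3,\qquad \partial_tv\in L^\infty_TL^2\cap L^2_TH^1 .
\end{gathered}\tag{3}
$$

Give the vertical circle total mass one, and let $\bar f$ be the vertical average of $f$. Let $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2(\Omega)}$, with inner product $\langle\cdot,\cdot\rangle_s$. Set
$$X^s=\{U=(\xi,v)\in H^s(\Omega;\mathbb R\times\mathbb R^2):\partial_z\xi=0\},\qquad \langle U,U'\rangle_s=\alpha c^2\langle\xi,\xi'\rangle_s+\langle v,v'\rangle_s.$$
No parity is imposed in $X^s$. The acoustic operator and its group are
$$LU=\big((\gamma-1)\operatorname{div}_h\bar v,\ c^2\nabla_h\xi\big),\qquad S(\theta)=e^{-\theta L}.$$
The operator $L$ is a skew-adjoint Fourier multiplier. At horizontal frequency $k$, its eigenvalues belong to $\{0,\pm i\varsigma|k|\}$. Thus $S(\theta)$ is unitary on every $X^s$.

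Let $\mathcal P_\tau v=\nabla_h\Delta_h^{-1}\operatorname{div}_h\bar v$ and $\mathcal P_\sigma=1-\mathcal P_\tau$. Put $[\xi]=\int_{\mathbb T^2}\xi$ on the torus and $[\xi]=0$ on the plane. The orthogonal projection onto $\ker L$ is
$$\Pi U=([\xi],\mathcal P_\sigma v).$$
We call $Z=(q,u)$ *acoustic* if $\Pi Z=0$. In that case $Z$ is independent of $z$ and $u$ is a gradient.

On the torus, the complexified space of acoustic fields has the orthogonal basis
$$E_{k,n}=\beta\,(\sqrt{\gamma-1},\,cn)\,e^{ik\cdot x},\qquad k\in2\pi\mathbb Z^2\setminus\{0\},\quad n=\pm k/|k|,$$
where $\beta=(\gamma-1+c^2)^{-1/2}$. Writing $\bar v_p=\sum_{l\in2\pi\mathbb Z^2}\hat v_le^{il\cdot x}$, define
$$
\begin{aligned}
\mathcal Q_1(v_p,E_{k,n})&=i\sum_{(m,n'):\ m\cdot n'=k\cdot n}(\hat v_{m-k}\cdot k)(n\cdot n')\,E_{m,n'},\\
\mathcal Q_2(E_{k,n},E_{l,n'})&=\begin{cases}\frac i2\beta c(\gamma+1)(l\cdot n)E_{k+l,n}&\text{if }n=n'\text{ and }k+l\ne0,\\0&\text{otherwise,}\end{cases}\\
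\mathcal Q_3(g,E_{k,n})&=\tfrac i2\varsigma g\,(k\cdot n)E_{k,n}.
\end{aligned}\tag{4}
$$
The proof will show that these extend continuously to $H^2$ arguments, with values in $X^0$. They are the limit operators of [LT], whose basis vector $V_k^\pm$ is $E_{k,n}$ with $n=\mp\operatorname{sg}(k)k/|k|$. The sum defining $\mathcal Q_1$ includes $m=k$, which is transport by the mean velocity.

### 1.2 The theorem

**Theorem.** For every $R>0$ there are $T,C>0$ with the following property. Let $U_0=(\xi_0,v_0)\in X^2$, with $v_0$ even in $z$ and $\|U_0\|_2\le R/2$.

**(a)** For every $\varepsilon\in(0,1]$, system (1) has a unique strong solution $U_\varepsilon=(\xi_\varepsilon,v_\varepsilon)$ on $[0,T]$ with data $U_0$. It satisfies
$$\sup_{t\le T}\|U_\varepsilon(t)\|_2\le R,\qquad\int_0^T\|v_\varepsilon\|_3^2\,dt\le C.$$

**(b)** System (2) has a unique solution $v_p\in L^\infty_TH^2\cap L^2_TH^3$ with data $\mathcal P_\sigma v_0$. As $\varepsilon\to0$, $v_\varepsilon$ converges to $v_p$ weakly-$*$ in $L^\infty_TH^2$ and weakly in $L^2_TH^3$. Moreover,
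$$\mathcal P_\sigma v_\varepsilon\to v_p\quad\text{in }C_TH^1(\Omega)\cap L^2_TH^2(\Omega).$$

**(c)** Let $g=[\xi_0]$. There is an acoustic field $V^o\in L^\infty_TX^2\cap C_TX^1$, with $V^o(0)=(1-\Pi)U_0$, such that for every $s<2$,
$$\sup_{t\le T}\big\|U_\varepsilon(t)-(g,v_p(t))-S(t/\varepsilon)V^o(t)\big\|_s\to0.$$

**(d)** If $\Omega_h=\mathbb R^2$, then $\xi_\varepsilon\to0$ and $\mathcal P_\tau v_\varepsilon\to0$ in $L^r_TW^{1,6}(\mathbb R^2)$ for all $1\le r<\infty$. In particular they tend to zero in $L^2_TW^{1/2,6}$, and $v_\varepsilon\to v_p$ in $L^2_TL^6(\Omega)$.

**(e)** If $\Omega_h=\mathbb T^2$, then
$$\partial_tV^o+\mathcal Q_1(v_p,V^o)+\mathcal Q_2(V^o,V^o)+\mathcal Q_3(g,V^o)=\tfrac12c_1(\mu+\lambda)\Delta_hV^o.$$

### 1.3 Previous results and what is new

The Theorem contains both main theorems of Liu and Titi [LT, Theorems 2.1 and 2.2]. To my knowledge, theirs is the only earlier proof of this result.

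Well-prepared data were treated in [LT2] and, for weak solutions, in [GNT]. Mu [Mu] includes gravity, over the torus, and assumes a third horizontal derivative. For ill-prepared data he identifies the incompressible limit, but not the acoustic profile. Lin and Liu [LL] study a joint hydrostatic and incompressible limit of an isothermal Navier–Stokes system with smoother data. A Lagrangian existence theory at fixed Mach number is given in [HIRZ].

The contribution here is a simpler proof, which replaces each main step of [LT].

| Step | In [LT] | Here |
|---|---|---|
| Uniform $H^2$ bound | Separate estimates for each type of second derivative, involving sixteen integrals | Lemma 1 applied to a translate |
| Existence and uniqueness | A fixed point on an $\varepsilon$-dependent interval, involving sixteen more integrals, then continuation | Lemma 1 applied to two truncations or two solutions |
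| Convergence | Aubin–Lions compactness for the slow part, and again for the periodic acoustic part | One ODE averaging argument for both parts and both domains |
| Decay on the plane | Strichartz estimates for the forced wave equation | One integration by parts for a free wave |
| Acoustic equation | Computation of all interactions, then passage to the limit | Evaluation of the resonant terms only |

The argument also gives slightly more. The Mach number need not be small in (a). On the plane, the strong convergence in (b) is global in space, and (c) holds there too.

Our method gives no rate. The theorems of [LT] state none, although their Strichartz argument yields $O(\varepsilon^{1/6})$ for the acoustic part on the plane.

The individual devices are classical. Conjugation by $S$ is Schochet's filtering method [S]. The ODE argument is Krylov–Bogolyubov averaging (see [JKW]), and averaging after a Galerkin cutoff appears in [B]. Obtaining regularity by comparison with translates is familiar from Nirenberg's difference quotients and Kruzhkov's $BV$ bound. Mixed-norm bounds such as (7) below are standard for the primitive equations [CT]. The use of dispersion goes back to Ukai [U]. The structure of periodic acoustic interactions is known from [LM, Ma, D].

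Besides elementary functional and Fourier analysis, we use Picard's theorem, Gronwall's lemma, interpolation between the norms $\|\cdot\|_s$, and the Sobolev embeddings
$$
\begin{aligned}
&\text{on }\Omega:&&H^{1/2}\subset L^3,\quad H^1\subset L^6,\quad H^2\subset L^\infty;\\
&\text{on }\Omega_h:&&H^{1/2}\subset L^4,\quad H^{2/3}\subset L^6,\quad H^{3/2}\subset L^\infty.
\end{aligned}
$$
The first line implies $\|\phi\psi\|_1\le C\|\phi\|_2\|\psi\|_1$.

## 2. A translation-invariant form of the equations

Let $Jf$ be the vertical antiderivative of $f-\bar f$ with zero vertical average. The operator $J$ is convolution in $z$ with a bounded sawtooth function. It is therefore bounded on each $H^s$ and commutes with all translations.

Subtract from the first equation of (1) its vertical average. Since $w$ is odd, $\bar w=0$, and we obtain
$$w=-\operatorname{div}_hJv-\varepsilon\alpha\,Jv\cdot\nabla_h\xi.\tag{5}$$
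Conversely, (5) is odd in $z$ when $v$ is even. Define
$$B(v,v')=v\cdot\nabla_hv'-(\operatorname{div}_hJv)\,\partial_zv',\qquad a(\xi)=e^{-\varepsilon\alpha\xi},\qquad b(\xi)=c^2\int_0^\xi e^{\varepsilon y}\,dy.$$
For even $v$, system (1) is equivalent to (5) together with
$$\partial_tU+\varepsilon^{-1}LU=F_\varepsilon(U),\tag{6}$$
where
$$F_\varepsilon(U)=\Big(-\bar v\cdot\nabla_h\xi,\ \ a(\xi)Av-B(v,v)-b(\xi)\nabla_h\xi+\varepsilon\alpha(Jv\cdot\nabla_h\xi)\partial_zv\Big).$$
This formula also makes sense for $\varepsilon=0$. The map $F_\varepsilon$ vanishes at $0$. It commutes with translations in all three variables and with the reflection $z\mapsto-z$.

Because the kernel of $J$ is bounded,
$$\|(\operatorname{div}_hJv)\partial_zv'\|_0\le\|J\operatorname{div}_hv\|_{L^\infty_zL^4_x}\|\partial_zv'\|_{L^2_zL^4_x}\le C\|\nabla v\|_{L^2_zL^4_x}\|\nabla v'\|_{L^2_zL^4_x}.$$
Using $H^{1/2}(\Omega_h)\subset L^4$ here, and $L^6\cdot L^3\subset L^2$ for $v\cdot\nabla_hv'$, we get
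$$\|B(v,v')\|_0\le C\|v\|_{3/2}\|v'\|_{3/2}.\tag{7}$$

## 3. The stability estimate

Let $\mathcal B_R$ be the closed ball of radius $R$ in $X^2$. From now on, the positive constants $C,\nu,K$ may depend on $R$, but not on $\varepsilon\in[0,1]$. For $\phi\in L^2$ and $\psi\in H^2$, the pairing $\langle\phi,\psi\rangle_1$ means $\langle\phi,(1-\Delta)\psi\rangle_0$.

**Lemma 1.** Let $U=(\xi,v)$ and $U'=(\xi',v')$ lie in $\mathcal B_R$, and suppose $\kappa:=1+\|v\|_3<\infty$. Write $D=(\eta,u)=U-U'$. Then
$$\|F_\varepsilon(U)-F_\varepsilon(U')\|_0\le C\big(\|u\|_2+\kappa\|\eta\|_1\big),\tag{8}$$
$$\langle F_\varepsilon(U)-F_\varepsilon(U'),D\rangle_1+\nu\|u\|_2^2\le C\kappa\|D\|_1^2.\tag{9}$$

*Proof.* We have $|\xi|,|\xi'|\le C$. On this range $a$ and $b$ are bounded and Lipschitz, and $a\ge1/C$, uniformly in $\varepsilon$.

*Lower-order terms.* The second component of $F_\varepsilon(U)-F_\varepsilon(U')$ is $a(\xi')Au+\mathcal R$. Up to signs and factors $\varepsilon\alpha$, the remainder $\mathcal R$ is the sum of the following terms.

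| Term | Estimated by | $L^2$ norm at most $C$ times |
|---|---|---|
| $(a(\xi)-a(\xi'))Av$ | $L^6\cdot L^3$ | $\Vert\eta\Vert_1\Vert v\Vert_{5/2}$ |
| $B(u,v)+B(v',u)$ | (7) | $\Vert u\Vert_{3/2}$ |
| $(b(\xi)-b(\xi'))\nabla_h\xi+b(\xi')\nabla_h\eta$ | $L^6\cdot L^3$ and $L^\infty\cdot L^2$ | $\Vert\eta\Vert_1$ |
| $(Ju\cdot\nabla_h\xi)\partial_zv$ | $L^6\cdot L^6\cdot L^6$ | $\Vert u\Vert_1$ |
| $(Jv'\cdot\nabla_h\eta)\partial_zv$ | $L^\infty\cdot L^\infty_zL^2_x\cdot L^2_zL^\infty_x$ | $\Vert\eta\Vert_1\Vert v\Vert_{5/2}$ |
| $(Jv'\cdot\nabla_h\xi')\partial_zu$ | $L^\infty\cdot L^6\cdot L^3$ | $\Vert u\Vert_{3/2}$ |

The fifth row uses $\partial_z\eta=0$. Since $\|v\|_{5/2}^2\le\|v\|_2\|v\|_3\le C\kappa$,
$$\|\mathcal R\|_0\le C\big(\|u\|_{3/2}+\kappa^{1/2}\|\eta\|_1\big).\tag{10}$$

*Transport.* The first component of the difference is $-\bar v\cdot\nabla_h\eta-\bar u\cdot\nabla_h\xi'$. We have
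$$\|\bar v\cdot\nabla_h\eta\|_0\le C\|\eta\|_1,\qquad\|\bar u\cdot\nabla_h\xi'\|_1\le C\|u\|_2.$$
Together with (10), this proves (8). Integration by parts gives
$$\langle\bar v\cdot\nabla_h\eta,\eta\rangle_1=-\frac12\int(\operatorname{div}_h\bar v)(\eta^2+|\nabla_h\eta|^2)+\sum_{j=1}^2\int(\partial_j\bar v\cdot\nabla_h\eta)\,\partial_j\eta.$$
Its absolute value is at most $C\|\nabla v\|_{L^\infty}\|\eta\|_1^2\le C\kappa\|\eta\|_1^2$.

*Viscosity.* Write $a=a(\xi')$, so that $\|\nabla a\|_{L^6}\le C$. For scalar $\phi,\psi\in H^2$, two integrations by parts and density give
$$\int a\,\partial_i\partial_k\phi\,\partial_j^2\psi=\int a\,\partial_j\partial_k\phi\,\partial_j\partial_i\psi+\int\partial_k\phi\,\big(\partial_ja\,\partial_i\partial_j\psi-\partial_ia\,\partial_j^2\psi\big).$$
By Hölder's inequality with exponents $3,6,2$, the last integral is bounded by $C\|\phi\|_{3/2}\|\psi\|_2$. Applying this to each term of $A$ yields
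$$\int aAu\cdot\Delta u\ge c_1\int a\big(\mu|\nabla\nabla_hu|^2+\lambda|\nabla\operatorname{div}_hu|^2+|\nabla\partial_zu|^2\big)-C\|u\|_{3/2}\|u\|_2.$$
Also $|\int aAu\cdot u|\le C\|u\|_0\|u\|_2$ and $\|\nabla^2u\|_0^2\ge\|u\|_2^2-2\|u\|_1^2$. Hence, for some $\nu>0$,
$$\langle aAu,u\rangle_1\le-2\nu\|u\|_2^2+C\|u\|_{3/2}\|u\|_2.$$

*Conclusion.* Add these bounds, using $\langle\mathcal R,u\rangle_1\le\|\mathcal R\|_0\|u\|_2$:
$$\langle F_\varepsilon(U)-F_\varepsilon(U'),D\rangle_1\le-2\nu\|u\|_2^2+C\|u\|_2\big(\|u\|_{3/2}+\kappa^{1/2}\|\eta\|_1\big)+C\kappa\|\eta\|_1^2.$$
Now $\|u\|_{3/2}\le\|u\|_1^{1/2}\|u\|_2^{1/2}$ and Young's inequality give (9). ∎

Translation invariance supplies the estimates one derivative higher.

**Corollary 2.** Let $U=(\xi,v)\in\mathcal B_R$. Then
$$\|F_\varepsilon(U)\|_0\le C,\qquad\|F_\varepsilon(U)\|_1\le C(1+\|v\|_3).\tag{11}$$
If also $U\in X^3$, then
$$2\langle F_\varepsilon(U),U\rangle_2+\nu\|v\|_3^2\le K.\tag{12}$$

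*Proof.* The first bound is (8) for the ordered pair $(0,U)$, for which $\kappa=1$.

Next suppose $v\in H^3$, and take $U'=U(\cdot+\delta e_j)\in\mathcal B_R$, with $j=1,2,3$. Then $F_\varepsilon(U')$ is the same translate of $F_\varepsilon(U)$. By (8), the difference quotients of $F_\varepsilon(U)$ are bounded in $L^2$ by $C\kappa$. This proves the second bound.

If $U\in X^3$, divide (9) by $\delta^2$ and let $\delta\to0$. The difference quotients of $F_\varepsilon(U)$ converge in $X^0$, and those of $U$ converge in $X^2$. Thus
$$\langle\partial_jF_\varepsilon(U),\partial_jU\rangle_1+\nu\|\partial_jv\|_2^2\le C\kappa\|\partial_jU\|_1^2.$$
Sum over $j$ and add (9) with $U'=0$:
$$\langle F_\varepsilon(U),U\rangle_2+\nu\|v\|_3^2\le C(1+\|v\|_3).$$
Young's inequality gives (12). ∎

## 4. Proof of (a)

Let $\chi_N$, $N\ge1$, be the sharp Fourier cutoff to frequencies of length at most $N$, and let $X_N=\chi_NX^0$. The cutoff commutes with $L$, and all Sobolev norms are equivalent on $X_N$. By (8),
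$$\partial_tU^N_\varepsilon+\varepsilon^{-1}LU^N_\varepsilon=\chi_NF_\varepsilon(U^N_\varepsilon),\qquad U^N_\varepsilon(0)=\chi_NU_0,\tag{13}$$
is an ODE in $X_N$ whose vector field is Lipschitz on bounded sets.

**Uniform bounds.** Set $T=R^2/(2K)$. Since $L$ is skew-adjoint, (12) gives
$$\|U^N_\varepsilon(t)\|_2^2+\nu\int_0^t\|v^N_\varepsilon\|_3^2\le\frac{R^2}4+Kt\le\frac{3R^2}4\tag{14}$$
for $t\le T$, as long as the solution stays in $\mathcal B_R$. It therefore cannot reach the boundary of $\mathcal B_R$. So it exists on $[0,T]$ and satisfies (14) there.

**Convergence of the truncations.** Let $N<N'$, $D=U^N_\varepsilon-U^{N'}_\varepsilon$ and $\kappa=1+\|v^N_\varepsilon\|_3$. We have $\|(1-\chi_N)U\|_1\le R/N$ on $\mathcal B_R$. By (9) and (11),
$$
\begin{aligned}
\frac12\frac d{dt}\|D\|_1^2&=\langle F_\varepsilon(U^N_\varepsilon)-F_\varepsilon(U^{N'}_\varepsilon),D\rangle_1+\langle F_\varepsilon(U^N_\varepsilon),(1-\chi_N)U^{N'}_\varepsilon\rangle_1\\
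&\le C\kappa\big(\|D\|_1^2+N^{-1}\big).
\end{aligned}
$$
Here $\|D(0)\|_1\le R/N$, and $\int_0^T\kappa\le C$ by (14). Gronwall's lemma gives $\|D\|_{C_TX^1}^2\le C/N$. Hence $U^N_\varepsilon$ has a limit $U_\varepsilon$, and
$$\|U_\varepsilon-U^N_\varepsilon\|_{C_TX^1}\le CN^{-1/2}\qquad\text{for all }\varepsilon\in(0,1].\tag{15}$$

**The limit is a strong solution.** By weak lower semicontinuity, $U_\varepsilon$ satisfies the bounds in (a). Interpolating (15) with the $L^2_TH^3$ bound shows that $v^N_\varepsilon\to v_\varepsilon$ in $L^2_TH^2$. By (8), $F_\varepsilon(U^N_\varepsilon)\to F_\varepsilon(U_\varepsilon)$ in $L^2_TX^0$. So $U_\varepsilon$ solves (6).

The regularity of $\partial_tv_\varepsilon$ in (3) follows from (6) and (11). That of $\partial_t\xi_\varepsilon$ follows from (6) and $\|\bar v_\varepsilon\cdot\nabla_h\xi_\varepsilon\|_1\le C$.

**Uniqueness and parity.** Any two solutions of (6) in the class (3) lie in some common ball $\mathcal B_{R'}$. Lemma 1 holds for every radius, so their difference satisfies
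$$\frac d{dt}\|D\|_1^2\le C_{R'}(1+\|v\|_3)\|D\|_1^2.$$
Thus equal data give equal solutions. Comparing $U_\varepsilon$ with its reflection shows that $v_\varepsilon$ is even in $z$. With $w$ given by (5), it therefore solves (1). This proves (a). ∎

## 5. Averaging

Since (15) is uniform in $\varepsilon$, it suffices to let $\varepsilon\to0$ with $N$ fixed. Write
$$\mathbb M_\theta\,h(\theta)=\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta h(\theta)\,d\theta,\qquad G_\varepsilon(\theta,V)=S(-\theta)F_\varepsilon(S(\theta)V).$$
The definition of $F_\varepsilon$ gives
$$\|F_\varepsilon(U)-F_0(U)\|_0\le C\varepsilon\qquad(U\in\mathcal B_R).\tag{16}$$
Indeed $|a(\xi)-1|+|b(\xi)-c^2\xi|\le C\varepsilon$, and the cubic term carries a factor $\varepsilon$. Moreover,
$$F_0(U)=(0,Av)-Q(U,U),\qquad Q(U,U')=\big(\bar v\cdot\nabla_h\xi',\ B(v,v')+c^2\xi\nabla_h\xi'\big).$$
By (7) and $L^6\cdot L^3\subset L^2$,
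$$\|Q(U,U')\|_0\le C\|U\|_{3/2}\|U'\|_{3/2}.\tag{17}$$

**Lemma 3.** For $V\in X^2$, we have $\mathbb M_\theta S(\theta)V=\Pi V$ in $X^2$, and the mean
$$\mathcal F(V):=\mathbb M_\theta\,G_0(\theta,V)$$
exists in $X^0$. So does $\mathbb M_\theta S(-\theta)Q(S(\theta)V,S(\theta)V')$, for $V,V'\in X^2$.

*Proof.* The symbol of $S(\theta)$ is uniformly bounded. At each fixed frequency it is a finite linear combination of exponentials $e^{i\omega\theta}$, with $\omega$ real. The mean of such a combination is its constant term. Plancherel's theorem and dominated convergence now give the first claim, and also the existence of the mean of the linear part of $G_0$.

For the bilinear part, (17) and density let us assume $V,V'\in X_N$. Its Fourier transform then has the form
$$\int\sigma_\theta(\zeta,\zeta')\big[\hat V(\zeta'),\hat V'(\zeta-\zeta')\big]\,d\zeta',$$
with counting measure in the periodic directions. The bilinear symbol $\sigma_\theta$ is uniformly bounded on the support of the integrand. At each $(\zeta,\zeta')$ it is again a finite combination of exponentials.

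By dominated convergence in $\zeta'$, the averages over $[0,\Theta]$ converge for each $\zeta$. They are bounded by $C_N\|V\|_0\|V'\|_0$ and vanish for $|\zeta|>2N$. So they converge in $L^2$. ∎

**Lemma 4.** Let $h:[0,\infty)\times[0,T]\to X^0$ be bounded and continuous. Suppose the maps $h(\theta,\cdot)$ have a common modulus of continuity $\rho$, and $\mathbb M_\theta h(\theta,t)=0$ for every $t$. Then
$$\sup_{t\le T}\Big\|\int_0^th(t'/\varepsilon,t')\,dt'\Big\|_0\to0\qquad(\varepsilon\to0).$$

*Proof.* Partition $[0,T]$ into intervals $[t_j,t_{j+1}]$ of length $\delta$. Freeze the second argument of $h$ at $t_j$ on each interval, and discard the last incomplete interval before $t$. The error is at most $T\rho(\delta)+\delta\sup\|h\|_0$. Each remaining integral equals
$$\varepsilon\int_{t_j/\varepsilon}^{t_{j+1}/\varepsilon}h(\theta,t_j)\,d\theta,$$
which tends to zero. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

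**Proposition 5.** The filtered solutions $V_\varepsilon(t)=S(-t/\varepsilon)U_\varepsilon(t)$ converge in $C_TX^s$ for every $s<2$. Their limit $V$ takes values in $\mathcal B_R$ and solves
$$\partial_tV=\mathcal F(V),\qquad V(0)=U_0.\tag{18}$$

*Proof.* By (13), the function $V^N_\varepsilon=S(-t/\varepsilon)U^N_\varepsilon$ solves
$$\partial_tV^N_\varepsilon=\chi_NG_\varepsilon(t/\varepsilon,V^N_\varepsilon).$$
Since $S$ is unitary, (8) shows that $\chi_NG_0(\theta,\cdot)$ is Lipschitz on $X_N\cap\mathcal B_R$, with a constant $C_N$ independent of $\theta$. By (12), $2\langle \chi_NG_0(\theta,W),W\rangle_2\le K$ on that set. Both properties pass to the mean. As in (14), the ODE
$$\partial_tV^N=\chi_N\mathcal F(V^N),\qquad V^N(0)=\chi_NU_0,$$
therefore has a solution in $\mathcal B_R$ on $[0,T]$.

Put $h(\theta,t)=\chi_N\big(G_0(\theta,V^N(t))-\mathcal F(V^N(t))\big)$. Subtracting the two ODEs and using (16), we get
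$$\|(V^N_\varepsilon-V^N)(t)\|_0\le C_N\int_0^t\|V^N_\varepsilon-V^N\|_0\,dt'+CT\varepsilon+\Big\|\int_0^th(t'/\varepsilon,t')\,dt'\Big\|_0.$$
By Lemma 4 and Gronwall's lemma, $V^N_\varepsilon\to V^N$ in $C_TX_N$ as $\varepsilon\to0$. With (15), this gives
$$\limsup_{\varepsilon\to0}\|V_\varepsilon-V^N\|_{C_TX^1}\le CN^{-1/2}.$$
Hence $V_\varepsilon$ is Cauchy in $C_TX^1$ as $\varepsilon\to0$, and its limit $V$ is also the limit of $V^N$. All these functions take values in $\mathcal B_R$. By interpolation, both convergences hold in $C_TX^s$ for $s<2$.

Finally, (17) and the boundedness of $A:H^1\to H^{-1}$ give
$$\|\mathcal F(W)-\mathcal F(W')\|_{-1}\le C\|W-W'\|_{3/2}\qquad\text{on }\mathcal B_R.$$
We may therefore let $N\to\infty$ in the equation for $V^N$, which yields (18). ∎

## 6. Identification of the limit

Write $V=(g,v_p)+V^o$, where $(g,v_p)=\Pi V$. For now, $g$ may depend on $t$.

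Fix $t$ and put $Z(\theta)=(q,u)=S(\theta)V^o(t)$. Then $S(\theta)V=(g,v_p)+Z$. Since $\partial_zu=0$ and $Ju=0$,
$$F_0(S(\theta)V)=\big(0,\,Av_p-B(v_p,v_p)\big)+(0,Au)-\mathcal N_1(v_p,Z)-\mathcal N_2(Z,Z)-\mathcal N_3(g,Z),\tag{19}$$
where
$$
\begin{aligned}
\mathcal N_1(v_p,Z)&=(\bar v_p\cdot\nabla_hq,\ v_p\cdot\nabla_hu+u\cdot\nabla_hv_p),\\
\mathcal N_2(Z,Z')&=(u\cdot\nabla_hq',\ u\cdot\nabla_hu'+c^2q\nabla_hq'),\\
\mathcal N_3(g,Z)&=(0,\ c^2g\nabla_hq).
\end{aligned}
$$

### Proof of (b) and (c)

Since $\Pi S(\theta)=\Pi$, equation (18) gives
$$\partial_t(g,v_p)=\mathbb M_\theta\,\Pi F_0(S(\theta)V).$$
The terms of (19) that are linear in $Z$ have mean zero, because $\mathbb M_\theta Z=0$ in $X^2$.

As $u$ is a gradient, the second component of $\mathcal N_2(Z,Z)$ is $\frac12\nabla_h(|u|^2+c^2q^2)$, which $\mathcal P_\sigma$ annihilates. For the first component, $\partial_\theta u=-c^2\nabla_hq$ gives
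$$[u\cdot\nabla_hq]=-\frac1{2c^2}\,\partial_\theta\big[|u|^2\big].$$
This is the derivative of a bounded function, so its mean is zero. We conclude that $g\equiv[\xi_0]$ and
$$\partial_tv_p=\mathcal P_\sigma\big(Av_p-B(v_p,v_p)\big),\qquad v_p=\mathcal P_\sigma v_p,\qquad v_p(0)=\mathcal P_\sigma v_0.\tag{20}$$

For even $v_p$, the equations in (20) are equivalent to (2). Indeed, the constraint in (2), with $w_p$ odd, says exactly that $\operatorname{div}_h\bar v_p=0$ and $w_p=-\operatorname{div}_hJv_p$. The $\mathcal P_\sigma$ part of the momentum equation is then (20). Its $\mathcal P_\tau$ part determines $\nabla_hP$.

Next,
$$U_\varepsilon-(g,v_p)-S(t/\varepsilon)V^o=S(t/\varepsilon)(V_\varepsilon-V),$$
so Proposition 5 proves (c).

Applying $\Pi$ gives $\mathcal P_\sigma v_\varepsilon\to v_p$ in $C_TH^1$. In particular $v_p$ is even. By (a), $v_p\in L^2_TH^3$, and interpolation gives convergence in $L^2_TH^2$.

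By Lemma 4 with $h(\theta,t)=S(\theta)V^o(t)$, the field $S(t/\varepsilon)V^o$ tends to zero in distributions. Hence $v_\varepsilon\to v_p$ in distributions. The bounds in (a) turn this into the weak convergences in (b).

Finally, let $v,v'\in L^\infty_TH^2\cap L^2_TH^3$ solve (20). Their time derivatives lie in $L^\infty_TL^2$ by (7). Apply (9) with $\varepsilon=0$ to $(0,v)$ and $(0,v')$. Since $\mathcal P_\sigma(v-v')=v-v'$,
$$\frac d{dt}\|v-v'\|_1^2\le C(1+\|v\|_3)\|v-v'\|_1^2.$$
So $v=v'$. ∎

### Proof of (d)

We claim that every acoustic $Z\in X^2$ on the plane satisfies
$$\|S(\theta)Z\|_{W^{1,6}(\mathbb R^2)}\to0\qquad(\theta\to\infty).\tag{21}$$
Diagonalizing $L$, it suffices to show that $f_\theta=e^{i\theta\sqrt{-\Delta_h}}f$ tends to zero in $L^6$ as $|\theta|\to\infty$, for each $f\in H^1(\mathbb R^2)$. Since $\|f_\theta\|_{L^6}\le C\|f\|_{H^1}$, we may assume by density that $\hat f\in C_c^\infty(\mathbb R^2\setminus\{0\})$. The $L^2$ norm is conserved, so it is enough to prove decay in $L^\infty$.

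Polar coordinates and one integration by parts in the radius give
$$|f_\theta(x)|\le C\int_{\mathbb S^1}\Big|\int_0^\infty e^{ir(\theta+x\cdot n)}\hat f(rn)\,r\,dr\Big|\,dn\le C_f\int_{\mathbb S^1}\min\big(1,|\theta+x\cdot n|^{-1}\big)\,dn.$$
Let $|\theta|\ge4$. If $|\theta+x\cdot n|\le|\theta|^{1/2}$, then $|x|\ge|\theta|/2$, and $n\cdot x/|x|$ lies in an interval of length at most $4|\theta|^{-1/2}$. These directions $n$ have measure $O(|\theta|^{-1/4})$, uniformly in $x$. The other directions contribute $O(|\theta|^{-1/2})$. This proves (21).

Thus $\|S(t/\varepsilon)V^o(t)\|_{W^{1,6}}$ is uniformly bounded and tends to zero for each $t>0$. By dominated convergence it tends to zero in $L^r(0,T)$.

Apply $1-\Pi$ to (c) with $s=5/3$. This gives
$$(\xi_\varepsilon,\mathcal P_\tau v_\varepsilon)-S(t/\varepsilon)V^o\to0\quad\text{in }C_TH^{5/3}(\mathbb R^2)\subset C_TW^{1,6}(\mathbb R^2).$$
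The first assertion of (d) follows. The others follow from $W^{1,6}\subset W^{1/2,6}$ and (b). ∎

### Proof of (e)

Apply $\mathbb M_\theta S(-\theta)(1-\Pi)$ to (19). By (18), the left side becomes $\partial_tV^o$. The first term on the right does not depend on $\theta$, so it contributes zero by Lemma 3.

By Lemma 3 and (17), the other four terms give bounded linear or bilinear maps of their $H^2$ arguments into $X^0$. It suffices to evaluate them on basis vectors.

Put $\omega=k\cdot n$, so that $k=\omega n$. Then $S(\theta)E_{k,n}=e^{-i\varsigma\omega\theta}E_{k,n}$. The mean therefore keeps the component along $E_{m,n'}$ exactly when $m\cdot n'$ equals the sum of the values of $\omega$ of the acoustic inputs. By orthogonality, the coefficient of $E_{m,n'}$ in a field $(y,Y)e^{im\cdot x}$ is
$$\frac1{2\beta}\Big(\frac y{\sqrt{\gamma-1}}+\frac{\bar Y\cdot n'}c\Big).\tag{22}$$

*Viscosity and $\mathcal N_3$.* For the input $E_{k,n}$, only the output $E_{k,n}$ survives. In both cases $y=0$. The vector $Y$ is $-c_1(\mu+\lambda)|k|^2\beta cn$ for the viscous term and $ic^2g\beta\sqrt{\gamma-1}\,k$ for $\mathcal N_3$. Formula (22) gives $-\frac12c_1(\mu+\lambda)|k|^2$ and $\frac i2\varsigma g\omega$. These are the Laplacian in (e) and $\mathcal Q_3$.

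*The term $\mathcal N_1$.* Let $l=m-k$. Formula (22) gives
$$\tfrac i2\big((\hat v_l\cdot k)(1+n\cdot n')+(n\cdot l)(\hat v_l\cdot n')\big).$$
For a surviving component, $m=\omega n'$, so $l=\omega(n'-n)$. Since $\hat v_l\cdot l=0$, we have $\hat v_l\cdot n'=\hat v_l\cdot n$. Hence
$$(n\cdot l)(\hat v_l\cdot n')=(n\cdot n'-1)(\hat v_l\cdot k).$$
The coefficient is therefore $i(\hat v_l\cdot k)(n\cdot n')$, which gives $\mathcal Q_1$.

*The term $\mathcal N_2$.* Take inputs $E_{k,n}$ and $E_{l,n'}$, with $l=\omega'n'$. A surviving component requires $|k+l|=|\omega+\omega'|\ne0$. Squaring gives $n\cdot n'=1$. So $n'=n$, and the output is along $E_{k+l,n}$. In this case
$$y=i\beta^2c\sqrt{\gamma-1}\,\omega',\qquad Y=i\beta^2c^2\gamma\,\omega'n.$$
Formula (22) gives $\frac i2\beta c(\gamma+1)\omega'$, which is $\mathcal Q_2$.

This proves (e) and completes the proof of the Theorem. ∎

## References

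These references are for credit and comparison. No result from them is used in the proof.

- [B] D. Bambusi, *Galerkin averaging method and Poincaré normal form for some quasilinear PDEs*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 4 (2005), 669–702.
- [CT] C. Cao and E. S. Titi, *Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics*, Ann. of Math. 166 (2007), 245–267.
- [D] R. Danchin, *Zero Mach number limit for compressible flows with periodic boundary conditions*, Amer. J. Math. 124 (2002), 1153–1219.
- [GNT] H. Gao, Š. Nečasová and T. Tang, *On weak-strong uniqueness and singular limit for the compressible primitive equations*, arXiv:1906.01022.
- [HIRZ] M. Hieber, Y. Iida, A. Roy and T. Zöchling, *The Lagrangian approach to the compressible primitive equations*, arXiv:2502.03630.
- [JKW] W. Jian, S. Kuksin and Y. Wu, *Krylov–Bogolyubov averaging*, arXiv:1904.11189.
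- [LL] Q. Lin and X. Liu, *Rigorous justification of the hydrostatic-incompressible approximation for weakly stratified isothermal flow*, arXiv:2607.27477.
- [LM] P.-L. Lions and N. Masmoudi, *Incompressible limit for a viscous compressible fluid*, J. Math. Pures Appl. 77 (1998), 585–627.
- [LT] X. Liu and E. S. Titi, *Zero Mach number limit of the compressible primitive equations: ill-prepared initial data*, J. Differential Equations (2023); arXiv:2208.02329.
- [LT2] X. Liu and E. S. Titi, *Zero Mach number limit of the compressible primitive equations: well-prepared initial data*, Arch. Ration. Mech. Anal. 238 (2020), 705–747.
- [Ma] N. Masmoudi, *Incompressible, inviscid limit of the compressible Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 199–224.
- [Mu] P. Mu, *Low Mach number limit of strong solutions to the compressible primitive equations with gravity*, arXiv:2310.00628.
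- [S] S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994), 476–512.
- [U] S. Ukai, *The incompressible limit and the initial layer of the compressible Euler equation*, J. Math. Kyoto Univ. 26 (1986), 323–331.
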